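\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,parskip}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\smcc}{\textsc{SMCC}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Optimal Ratios for Size-Constrained Non-Monotone Submodular Maximization in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much approximation quality is lost when a nonnegative submodular function must be maximized in linear time over the sets of at most $k$ out of $n$ elements. We give two algorithms. The first is deterministic, makes a single pass, and has ratio $9/4+\eps$ in $O_\eps(n)$ time and $O_\eps(k)$ memory. The previous deterministic linear-time ratio was $4+\eps$, even with many passes, and $9/4$ is known to be optimal for streaming in one pass with polynomially many queries. The second is randomized, runs in $O_\eps(n)$ time, and comes within $\eps$ of every ratio achievable with $2^{o(n)}$ queries. Its ratio is below $2.155$ for small $\eps$; the previous linear-time ratio was $e+\eps$. Whether the second algorithm can be made deterministic remains open.
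\end{abstract}

\section{Introduction}
Submodular functions model diminishing returns. They serve as objectives in data summarization, feature selection and cut problems, where adding an item may lower the value and the ground set is often too large for superlinear computation.

\textbf{Submodularity and Problem Definition.}
Let $|\U|=n$. A function $f:2^\U\to\mathbb R_{\ge0}$ is \emph{submodular} if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$. In the problem \smcc{} we are given a value oracle for $f$ and an integer $1\le k\le n$, and we seek a set attaining $\opt=\max_{|S|\le k}f(S)$. An algorithm has \emph{ratio} $\rho$ if it always returns a set $S$ with $|S|\le k$, and $\opt\le\rho\,\E f(S)$ on every instance. Let $\rho^*$ be the infimum of the ratios of randomized algorithms that make $2^{o(n)}$ queries.

\textbf{Prior State of the Art.}
Chen and Kuhnle \cite{CK} gave the first deterministic linear-time algorithms for \smcc{}, with ratio $23.313+\eps$ in one pass and $4+\eps$ in several. They also obtained $e+\eps$ deterministically in $O_\eps(n\log k)$ time. With randomization, $e+\eps$ is known in linear time \cite{BFS}. Polynomial-time algorithms have since moved well ahead. It is now known that $2.125<\rho^*<2.155$ \cite{AL,AD,CGLSZ}, and that the best ratio in one pass, with polynomially many queries and memory close to linear in $k$, is $9/4$ \cite[Theorem 1.7]{HMM}. This leaves two questions.
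\textit{Q1: Can a deterministic linear-time algorithm reach the single-pass limit $9/4$? Q2: Can a linear-time algorithm reach $\rho^*$?}

\begin{table}[t]
\caption{Algorithms for \smcc{}. A dagger marks a bound on queries rather than time. The constant $\chi$ of \cite{CGLSZ} satisfies $\rho^*\le1/\chi<2.155$.}\label{tab}
\begin{center}
\begin{tabular}{llll}\toprule
Reference & Ratio & Type & Time\\\midrule
\cite{CK} & $23.313+\eps$ & deterministic, one pass & $O(n)$\\
\cite{HMM} & $9/4+\eps$ & one pass & polynomial$^\dagger$\\
\cite{CK} & $4+\eps$ & deterministic & $O_\eps(n)$\\
\cite{CK} & $e+\eps$ & deterministic & $O_\eps(n\log k)$\\
\cite{CNPK} & $2.653+\eps$ & deterministic & nearly linear\\
\cite{CGLSZ} & $1/\chi+\eps$ & deterministic & $n^{O_\eps(1)}$\,$^\dagger$\\
\cite{BFS} & $e+\eps$ & randomized & $O_\eps(n)$\\
\cite{TMF} & $2.598+\eps$ & randomized & $O_\eps(n+k^2)^\dagger$\\
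\cite{CGLSZ} & $1/\chi+\eps$ & randomized & $O_\eps(n^5\log^2n)^\dagger$\\\midrule
Theorem \ref{thm:stream} & $9/4+\eps$ & deterministic, one pass & $O_\eps(n)$\\
Theorem \ref{thm:opt} & $\rho^*+\eps$ & randomized & $O_\eps(n)$\\\bottomrule
\end{tabular}
\end{center}
\end{table}

\textbf{Contributions.}
We answer both questions affirmatively. Our first algorithm, \textsc{TreeStream} (Theorem \ref{thm:stream}), is deterministic and obtains ratio $9/4+\eps$ in one pass, $O_\eps(n)$ time and $O_\eps(k)$ memory. It improves the ratios of all four algorithms for \smcc{} in \cite{CK} at once.

Our second algorithm, \textsc{BalancedAscent} (Theorem \ref{thm:opt}), is randomized and obtains ratio $\rho^*+\eps$ in $O_\eps(n)$ time. Thus linear time is as good for \smcc{} as any subexponential number of queries. The proof does not need the value of $\rho^*$, which is unknown.

Table \ref{tab} compares these results with earlier ones. The dependence on $\eps$ is very large in both theorems, so the results are theoretical. We do not obtain $\rho^*+\eps$ deterministically.

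\subsection{Related Work}
\textbf{Comparison Inequalities.}
Aggarwal and Lu \cite{AL} obtained ratio $9/4$ in polynomial time from an inequality that bounds the optimum by the value of a candidate plus a linear term. Aggarwal and Du \cite{AD} improved the ratio to $1+2/\sqrt3$. Chen, Gao, Lin, Sun and Zhang \cite{CGLSZ} found the optimal constant $\chi$ for matroid constraints by a duality between such inequalities and hard instances that are balanced to first order. Section \ref{sec:opt} follows their plan of balance conditions, duality, ascent, and separate treatment of dense and sparse elements. What we add is a way to finish in a constant number of linear-time steps, and a hard instance for a single size constraint to match it. The hard instance uses the smoothing method of Vondr\'ak \cite{V}.

\textbf{Double Greedy.}
Lemma \ref{lem:rdg} is a discrete comparison inequality with the constant of \cite{AL}. We derive it from the double greedy algorithm \cite{BFNS}, with unequal weights on the two sets as in \cite{Qi}. Keeping an explicit distribution in place of random choices is an idea of Buchbinder and Feldman \cite{BF}.

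\textbf{Single-Pass Streaming.}
Guessing a threshold goes back to \cite{BMKK}, and disjoint candidate sets handle non-monotonicity in \cite{AEFNS,CK}. Alaluf et al.\ \cite{AEFNS} turn an offline algorithm with ratio $\rho$ into a single-pass algorithm with ratio $1+\rho+\eps$. Their reduction is deterministic, stores $O_\eps(k)$ elements, spends $O_\eps(\log 2k)$ time per element, and calls the offline algorithm $O_\eps(\log 2k)$ times on stored elements. We use it when $k$ is bounded. Balkanski et al.\ \cite{BDKP} obtain a constant ratio for matroids with two queries per element.

\textbf{Other Tools.}
Our subroutines adapt coordinatewise step sizes \cite{DHS}, subgradient descent on the Lov\'asz extension \cite{HK}, random sequences with filtering \cite{BRS}, and non-oblivious potentials \cite{FW}.

\subsection{Preliminaries}\label{sec:pre}
Write $f(T\mid S)=f(S\cup T)-f(S)$, $a^\pm=\max\{\pm a,0\}$, and $|x|=\sum_e|x_e|$. Queries, operations on reals (including rounding) and uniform random reals cost one unit each. We only query stored sets, changed by at most one element. Throughout, $\delta$ is a sufficiently small multiple of $\eps$, with $1/\delta$ an integer.

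The set $\Rs(x)$ contains each $e$ independently with probability $x_e$, and $F(x)=\E f(\Rs(x))$. A smooth function is \emph{DR} if all its second partial derivatives are nonpositive. The function $F$ is DR. A DR function is concave along nonnegative directions, and stays DR under affine substitutions with nonnegative linear part. The first lemma collects standard facts.

\begin{lemma}\label{lem:facts}
(a) If a random set $X$ misses each element of a set $O$ with probability at most $p$, and contains each other element with probability at most $p'$, then $\E f(X)\ge(1-p-p')f(O)$.

(b) If $Y_e=f(e\mid\Rs(x)-e)$, then $\sum_e(1-x_e)\E Y_e^-\le F(x)$ and $\sum_ex_e\E Y_e^+\le F(x)$.

(c) A set $X$ can be trimmed deterministically to a feasible set of value at least $f(X)/\max\{1,|X|/k\}$. A vector $x$ can be rounded to a feasible set of expected value at least $F(x)/\max\{1,|x|/k\}$. Both take time linear in the support.
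\end{lemma}

\begin{lemma}\label{lem:dom}
Let $\phi:2^W\to[0,M]$ be submodular. In $O(\ell|W|)$ time one can find deterministically:

(a) disjoint sets $B_1,\dots,B_\ell$ and $\mu\ge0$ with $|\mu|\le\ell M$, such that $\phi(B_i)\ge\phi(\emptyset)$ and $\phi(e\mid B_i)\le\mu_e$ for all $i,e$;

(b) disjoint sets $C_1,\dots,C_\ell$ and $\mu'\ge0$ with $|\mu'|\le\ell M$, such that $\phi(e\mid X)\ge-\mu'_e$ whenever $X+e\subseteq W\setminus C_i$ for some $i$.
\end{lemma}

\begin{lemma}\label{lem:ogd}
Let $P_m=\{\theta\in[0,1]^W:|\theta|\le m\}$ and $\theta_1=0$. Given vectors $\gamma_t$ and $0<\sigma_1\le\sigma_2\le\cdots$ in $\mathbb R^W$, let
\[\theta_{t+1}=\argmax_{\theta\in P_m}\ \langle\gamma_t,\theta\rangle-\tfrac12\sum_e\sigma_{t,e}(\theta_e-\theta_{t,e})^2.\]
Each update takes $O(|W|)$ time, and for all $o\in P_m$,
$\sum_{t\le T}\langle\gamma_t,o-\theta_t\rangle\le\frac12|\sigma_T|+\frac12\sum_{t\le T}\sum_e\gamma_{t,e}^2/\sigma_{t,e}$.
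\end{lemma}

\textbf{Organization.}
Section \ref{sec:small} handles ground sets of size $O(k)$, and Section \ref{sec:stream} reduces a stream to that case. Section \ref{sec:opt} gives the ratio $\rho^*+\eps$. The appendices contain the remaining proofs.

\section{Linear-Time Algorithm for a Small Ground Set}\label{sec:small}
This section gives the post-processing step of \textsc{TreeStream}.

\textbf{Algorithm Overview.}
Algorithm \ref{alg:rdg} receives a fractional guess $\theta$ of the optimum. It runs $N$ copies of double greedy, taking the least likely elements first. It returns candidates and a vector $\gamma$; if the candidates are poor, then $\gamma$ points from $\theta$ toward the optimum. Bars denote averages over the copies. For $q\in[0,1]$ define
\[c(q)=\begin{cases}q(1-q)&q\le1/2,\\1/4&q\ge1/2,\end{cases}\qquad x(q)=\frac{c(q)+q}{2+c(q)}.\]
Then $c$ is nondecreasing and $q(1-q)\le c(q)\le q$, so $x(q)\le q$.

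\begin{algorithm}[h]
\caption{\textsc{RankedDoubleGreedy}$(\psi,\theta,N)$ on ground set $W$}\label{alg:rdg}
\begin{algorithmic}[1]
\State $q\gets\theta$ rounded down to multiples of $1/N$; \ $X_i\gets\emptyset$, $Y_i\gets W$ for $1\le i\le N$
\For{$e\in W$ in nondecreasing order of $q_e$}
\State $x\gets x(q_e)$, \ $\alpha_i\gets\psi(e\mid X_i)$, \ $\beta_i\gets\psi(e\mid Y_i-e)$, \ $d_i\gets|X_i|-\sum_{e'\text{ before }e}x(q_{e'})$
\State find $I\in\{0,1\}^N$ with $\big|\frac1N\sum_i(I_i-x)a_i\big|\le\|a\|_\infty/\sqrt N$ for each $a\in\{\alpha,\beta,d\}$\label{line:I}
\State for each $i$, add $e$ to $X_i$ if $I_i=1$, and remove $e$ from $Y_i$ otherwise
\State $\gamma_e\gets(1-x)\bar\alpha+x\bar\beta$
\EndFor
\State \textbf{return} $X_1,\dots,X_N,\gamma$
\end{algorithmic}
\end{algorithm}

By Chebyshev's inequality, independent bits of mean $x$ violate each condition on Line \ref{line:I} with probability at most $1/4$. So exhaustive search finds $I$, and with bucket sorting the running time is $O_N(|W|)$.

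\begin{lemma}\label{lem:rdg}
Let $\psi\ge0$ be submodular with $|\psi(e\mid X)|\le\mu_e$ for all $e,X$. Then $|\gamma_e|\le\mu_e$, and for every $O\subseteq W$,
\[\tfrac94\overline{\psi(X_i)}\ge\psi(\emptyset)+\psi(O)-\langle\gamma,\one_O-\theta\rangle-\frac{4|\mu|}{\sqrt N},\qquad
\overline{(|X_i|-|\theta|)^+}\le\Big(\frac{2|W|^2}{\sqrt N}+|W|\Big)^{1/2}.\]
\end{lemma}
\begin{proof}
The bound on $\gamma_e$ is immediate. Consider the average over $i$ of $\psi(X_i)+\psi((O\cup X_i)\cap Y_i)+c\,\psi(Y_i)$. The weight $c$ starts at $0$, rises to $c(q_e)$ before $e$ is processed, and rises to $1/4$ at the end. Raising $c$ cannot lower this potential. It starts at $\psi(\emptyset)+\psi(O)$ and ends at $\frac94\overline{\psi(X_i)}$.

Fix $e$, and let $o=\one_O(e)$ and $q=q_e$. By submodularity, copy $i$ gains at least
\[I_i\alpha_i-o(1-I_i)\alpha_i+(1-o)I_i\beta_i-c(1-I_i)\beta_i.\]
Replacing $I_i$ by $x$ changes the average by at most $3\mu_e/\sqrt N$, and turns it into
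\[\big(x-q(1-x)\big)\bar\alpha+\big((1-q)x-c(1-x)\big)\bar\beta-(o-q)\gamma_e
=\frac{c-q(1-q)}{2+c}(\bar\alpha-\bar\beta)-(o-q)\gamma_e.\]
The first term on the right is nonnegative, since $\alpha_i\ge\beta_i$. Sum over $e$ and use $|q_e-\theta_e|\le1/N$ to get the first inequality. For the second, each element raises $\overline{d_i^2}$ by at most $2|W|/\sqrt N+1$, and $\sum_ex(q_e)\le|\theta|$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $M\ge1$, $k\ge k_0(\delta,M)$ and $|W|\le Mk$, and let $\phi:2^W\to[0,M]$ be submodular. Given $m$, a deterministic algorithm lists $O_{\delta,M}(1)$ sets in $O_{\delta,M}(k)$ time. For every $O\subseteq W$ with $|O|\le m$, some distribution over the listed sets $S$ satisfies
\[\tfrac94\E\phi(S)\ge\phi(\emptyset)+(1-\delta)\phi(O)-\delta,\qquad\E(|S|-m)^+\le2\delta k.\]
\end{lemma}
\begin{proof}
Let $\ell=\lceil3M/\delta\rceil$. Apply Lemma \ref{lem:dom}(a) to $\phi$, and then (b) to each $\phi(B_i\cup\cdot)$ on $W\setminus B_i$. For each pair $(i,j)$ let $\psi=\phi(B_i\cup\cdot)$ on $W\setminus(B_i\cup C_j)$. Its marginals are bounded in absolute value by $\hat\mu_e=\mu_e+\mu'_e+1/k$, and $|\hat\mu|\le(2\ell+1)M$. Run $N$ updates of Lemma \ref{lem:ogd} with $\sigma_t=\sqrt N\hat\mu$, taking $\gamma_t$ from Algorithm \ref{alg:rdg} at $\theta_t$. List $B_i\cup X$ for every set $X$ returned.

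At least half of the $B_i$ have size at most $\delta k$. By Lemma \ref{lem:facts}(a), applied twice, one of these and some $j$ satisfy $\psi(O\setminus(B_i\cup C_j))\ge(1-3/\ell)\phi(O)$. Take the uniform distribution over the sets listed for this pair. By Lemma \ref{lem:ogd}, the linear term in Lemma \ref{lem:rdg} averages to at most $|\hat\mu|/\sqrt N$. Both claims follow once $N$ and $k$ are large in terms of $\delta$ and $M$.
\end{proof}

\section{Single-Pass Streaming Algorithm for \smcc{} with $9/4+\eps$ Ratio}\label{sec:stream}
\textbf{Algorithm Overview.}
Lemma \ref{lem:small} gives credit for $\phi(\emptyset)$. We therefore want a stored set $A$ that is about as large as the discarded part of the optimum and whose value pays for that part. We search for $A$ in a tree of threshold sequences. The scale of the thresholds comes from a variant of the two-set algorithm of \cite{CK}.

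\begin{lemma}\label{lem:est}
With $O(1)$ amortized time per element and $O(k)$ memory, one can deterministically maintain a nondecreasing number $\Gamma$ such that the optimum over the elements seen so far lies in $[\Gamma,24\Gamma]$.
\end{lemma}

Fix a scale $V$. Let $J=\delta^{-2}$, $a=\lfloor\delta^6k\rfloor$, and $\tau_j=j\delta V/k$. Each node of a \emph{threshold tree} holds a set and is open or closed. The root is closed and holds $\emptyset$. A closed node with set $A$ and depth $h$ has children $0,\dots,J$, provided $(h+1)a\le2k$. They are created when it closes, and each starts with the set $A'=A$. While open, child $j$ adds an offered element $e$ to $A'$ if $f(e\mid A')\ge\tau_j$. It closes as soon as $f(A')-f(A)\ge\tau_ja$. So it adds at most $a$ elements, and child $0$ closes immediately. For $k\ge\delta^{-6}$ the tree has $O_\delta(1)$ nodes. Each node stores only the elements it adds.

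\begin{algorithm}[h]
\caption{\textsc{TreeStream}$(f,k,\eps)$, for $k\ge k_0(\eps)$}\label{alg:stream}
\begin{algorithmic}[1]
\For{element $e$ received}
\State update $\Gamma$; keep $1/\delta$ trees for each power of two $V\in[24\Gamma,\Gamma/\delta]$, and delete all others
\State for each such $V$, offer $e$ to its trees in turn, stopping after the first tree that stores it
\EndFor
\State $K\gets$ the elements stored for the scale $V\in[24\Gamma,48\Gamma)$
\For{each set $A$ held by a node of this scale, and each $m\in\{0,\delta k,\dots,k\}$}
\State apply Lemma \ref{lem:small} to $f(A\cup\cdot)$ on $K\setminus A$; trim $A\cup S$ for each listed $S$
\EndFor
\State \textbf{return} the best trimmed set (or $\emptyset$ if $\Gamma=0$)
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:stream}
For every $\eps>0$, there is a deterministic single-pass algorithm for \smcc{} with ratio $9/4+\eps$, time $O_\eps(n)$ and memory $O_\eps(k)$.
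\end{theorem}

\textbf{Proof Overview.}
At every node there are two adjacent thresholds such that the lower one collects elements faster than optimal elements are discarded, and the higher one more slowly. We walk down the tree, keep a balance for each threshold, and choose the speed that moves the balance toward zero. In the next lemma $f$ is scaled so that $V=1$; thus $\opt\le1$.

\begin{lemma}\label{lem:tree}
Let $O$ be a set of at most $k$ elements that arrived while the trees of scale $V$ existed, and let $R=O\setminus K$. Some node holds a set $A$ with
$|A|\le|R|+3\delta k$ and $f(A)+f(A\cup(O\cap K))\ge f(O)-6\delta$.
\end{lemma}
\begin{proof}
Fix one tree. List $R$ as $o_1,o_2,\dots$ in arrival order, followed by infinitely many dummy elements of marginal value zero that arrive after the stream ends. Each $o_i$ is rejected by every node open at its arrival.

We maintain a counter $p$, a current node that closed before $o_{p+1}$ arrived, and balances $b_0,\dots,b_J$. We start at the root with all numbers zero, and move while $p<|R|$. Let $d_j\le\infty$ count the elements among $o_{p+1},o_{p+2},\dots$ that arrive while child $j$ is open. Let $j$ be the largest index with $d_j\le a$; it exists because $d_0=0$.
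\begin{enumerate}
\item If $j=J$ or $b_j\le0$, go to child $j$ and let $d=d_j$.
\item Otherwise, if $d_{j+1}\le Ja$, go to child $j+1$ and let $d=d_{j+1}>a$.
\item Otherwise, stay and let $d=Ja$. Call the set that child $j+1$ holds when $o_{p+d}$ arrives \emph{auxiliary}. Its gain over the current node is less than $\tau_Ja=\delta d/k$.
\end{enumerate}
Let $u=1$ if we descended and $u=0$ if not. Add $d$ to $p$, and add $ua-d$ to $b_j$. The rules keep $-Ja\le b_j\le a$ for $j<J$, and $b_J\ge0$. Also $p\le|R|+Ja\le2k$.

Let the current node have depth $h$ and set $A$. Then $|A|\le ha\le2k$. Summing over the moves gives $\sum\tau_jua\le f(A)\le2$, so $b_J\le2/\tau_J=2\delta k$. Hence
\[ha=p+\sum_jb_j\le|R|+2Ja+2\delta k\le|R|+3\delta k.\]
So the current node always has children. Each move increases $h$ or $p$, so the walk ends.

Let $A$ be the final set, and let $A^+$ be its union with all auxiliary sets. The $d$ elements counted in a move have marginal value at most $\tau_j+\delta/k$ on $A^+$. Each auxiliary set was grown from a subset of $A$ by nonnegative increments, so adding it to a superset of $A$ gains at most $\delta d/k$. Therefore
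\[f(A^+\cup O)-f(A\cup(O\cap K))\le\sum_{\text{moves}}\tau_jd+\frac{2\delta p}k\le f(A)-\sum_j\tau_jb_j+4\delta\le f(A)+5\delta,\]
where the last step uses $J^2a\tau_J\le\delta$. The sets $A^+$ of the $1/\delta$ trees are disjoint. By Lemma \ref{lem:facts}(a), one of them has $f(A^+\cup O)\ge f(O)-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stream}]
If $k<k_0(\eps)$, the algorithm of \cite{AEFNS} with exhaustive search has ratio $2+\eps$ within the stated bounds. Otherwise run Algorithm \ref{alg:stream}. It keeps $O_\delta(1)$ nodes at any time, so the time and memory bounds follow from Lemmas \ref{lem:small} and \ref{lem:est}.

Scale $f$ so that the final $V$ is $1$; then $1/48\le\opt\le1$. Before the trees of this scale were created we had $\Gamma<\delta$. By subadditivity, the part $O$ of an optimal solution that arrived afterwards has $f(O)\ge\opt-24\delta$. Take $A$ from Lemma \ref{lem:tree} and the least $m\ge|O\cap K|$ that is tried. Lemma \ref{lem:small} gives a distribution with
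\[\tfrac94\E f(A\cup S)\ge(1-\delta)(\opt-30\delta)-\delta,\qquad\E(|A\cup S|-k)^+\le6\delta k.\]
By Lemma \ref{lem:facts}(c), trimming a set $X$ loses at most $(|X|/k-1)^+\opt$. So the output has value at least $\frac49\opt-O(\delta)$.
\end{proof}

\section{Linear-Time Algorithm for \smcc{} with Optimal Ratio}\label{sec:opt}
\begin{theorem}\label{thm:opt}
Suppose a randomized algorithm for \smcc{} has ratio $\rho$ and makes $2^{o(n)}$ queries. Then for every $\eps>0$ there is a randomized algorithm with ratio $\rho+\eps$ and time $O_\eps(n)$.
\end{theorem}

\textbf{Algorithm Overview.}
The algorithm keeps a set $K$ of $O(k)$ elements and a guess $\theta$ of the optimum inside $K$. Elements with nearly equal guesses form a class. Outside $K$ it finds a vector $y$ of \emph{decoys}, whose marginal values are as good as those of the optimal elements there. If the gradients cannot tell the optimal elements from their classmates or from the decoys, the run describes a hard instance. Such an instance cannot have a gap above $\rho$, so some candidate is good. Otherwise the gradients improve $\theta$.

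\subsection{The Comparison Inequality}
A \emph{shape} consists of rational $q\in(0,1)^d$, $c\in(0,\infty)^d$ and $\bar m>0$. Think of $d$ classes, where class $i$ has size $c_i$ and a fraction $q_i$ of it is optimal, and of further optimal elements of total size $\bar m$. In a point $z=(u,v)\in[0,1]^{2d}$, the coordinates $u_i$ and $v_i$ are the selected fractions of the optimal and the other elements of class $i$. A variable $s$ measures decoys in units of $\bar m$, and $t$ is the selected fraction of the further optimal elements. Put $z^*=(\one,0)$ and $\Delta w=(w,w)$. Call $(w,s)$ \emph{affordable} if $\langle c,w\rangle+\bar ms\le\langle c,q\rangle+\bar m$.

A \emph{model} with parameters $(\Lambda,\bar s,\Lambda',\xi_0)$ is a pair of polynomials $g(z,s),D(z,s)$ such that, on $[0,1]^{2d}\times[0,\bar s]$:
\begin{itemize}
\item[(M1)] $g+tD$ is nonnegative and DR in $(z,s,t)$ for $t\in[0,1]$;
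\item[(M2)] $D\ge-\xi_0$ and $\partial_sg\ge-\xi_0$;
\item[(M3)] $|D|$, $|\partial_{z_j}D|$ and $|\partial_{z_j}\partial_sD|$ are at most $\Lambda$ for all $j$;
\item[(M4)] $g$, $D$ and their partial derivatives of order at most two are at most $\Lambda'$ in absolute value.
\end{itemize}
The \emph{tests} at $(w,s)$ are the following linear functionals of the model: the \emph{balance tests} $\pm\big((1-q_i)\partial_{u_i}g-q_i\partial_{v_i}g\big)(\Delta w,s)$, and the \emph{gain test} $(D-\partial_sg)(\Delta w,s)$.

\begin{lemma}\label{lem:cmp}
Let $\rho$ be as in Theorem \ref{thm:opt}. For every shape, $\delta$ and $\Lambda$, there is $\bar s$ with the following property. For every $\Lambda'$ there are $\xi_0>0$, a finite grid $\G\subset[0,1]^d\times[0,\bar s]$, and weights $\lambda_{\mathcal T}\ge0$ on the tests $\mathcal T$ at points of $\G$, such that every model satisfies
\[\frac{(g+D)(z^*,0)}\rho\le\max_{\text{affordable }(w,s)\in\G}g(\Delta w,s)+\delta+\sum_{\mathcal T}\lambda_{\mathcal T}\,\mathcal T(g,D).\]
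\end{lemma}

\subsection{Subroutines}
\textbf{Preprocessing.}
Using Lemma \ref{lem:est}, return $\emptyset$ if $\opt=0$, and otherwise scale $f$ so that $1/24\le\opt\le1$. Start $1/\delta$ empty sets, and add each element to the first set, if any, on which its marginal value is at least $1/(\delta k)$. Each set has size at most $\delta k$, since $\opt\le1$. Let $B$ be a uniformly random one of them, and let $K_0$ be the union of the others. From now on $f$ denotes $f(B\cup\cdot)$, the set $B$ is removed from $\U$, and $O$ is an optimal solution with $B$ removed. Then
\begin{equation}\label{eq:bounds}
f(X)\le1+|X|/k,\qquad f(e\mid X)\le1/(\delta k)\ \text{ for }e\notin K_0,\qquad f(R\mid X)\le1\ \text{ for }R\subseteq O.
\end{equation}
In the next two lemmas $K\supseteq K_0$, and $\xi>0$ is sufficiently small. The first finds the decoys.

\begin{lemma}\label{lem:decoy}
Let $|K|\le Lk$ and $\delta k\le m\le2k$. Let $(x,s)\in[0,1]^K\times[s_0,s_1]$, where $s_0>0$, be a random pair that can be sampled in $O(k)$ time. Define
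\[\Phi(y)=\E[F(x+sy)/s],\qquad D_R(y)=\E[F(x+sy+\one_R)-F(x+sy)].\]
In expected time $O_\xi(n)$ one can find a set $Z\subseteq\U\setminus K$ of size $O_\xi(k)$ and $y\in[0,\xi]^Z$ with $|y|\le m$. If $|O\setminus K|\le m$, then
\[\E\max_{R\subseteq O\setminus(K\cup Z)}\big(D_R(y)-\langle\nabla\Phi(y),y\rangle\big)\le O(\xi).\]
All implied constants may depend on $\delta,L,s_0,s_1$.
\end{lemma}

The second enlarges $K$ until the optimal elements outside it do no harm, as (M2) requires.

\begin{lemma}\label{lem:close}
In expected time $O_{\delta,\xi}(n)$ one can find $K'\supseteq K$ with $|K'\setminus K|\le4(|K|+k)/\xi$. There is a set $R\subseteq O\setminus K'$, determined by $O$ and the run, such that $\E f(R\mid K)\ge-2\xi$ and $\Pr[e\notin K'\cup R]\le\delta$ for each $e\in O$.
\end{lemma}

The last two lemmas show that constantly many samples and ascent steps suffice.

\begin{lemma}\label{lem:sample}
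Let $K\subseteq W$, let $f\le M$ on subsets of $W$, and let $x$ be a random vector with $\kappa\one_K\le x\le(1-\kappa)\one_W$. Let $Y_e=f(e\mid\Rs(x)-e)$ for $e\in K$, and let $\hat Y$ be the mean of $N$ independent copies of the vector $Y$. Then $\E|Y|\le2M/\kappa$ and $\E|\hat Y-\E Y|\le4M/(\kappa\sqrt N)$.
\end{lemma}

\begin{lemma}\label{lem:erase}
Let $1/\zeta$ be an integer and $T=\zeta^{-4}$. There is an online rule that, for $t=1,\dots,T$, chooses $\theta_t\in P_m\subseteq[0,1]^K$ in $O(|K|)$ time and then receives an arbitrary $\gamma_t\in\mathbb R^K$. Afterwards, at most $\zeta T$ pairs $(t,e)$ can be \emph{erased} for each $e$ so that, for all $o\in P_m$,
\[\sum_{(t,e)\text{ not erased}}\gamma_{t,e}(o_e-\theta_{t,e})\le2\zeta\Big(|K|/k+\sum_t|\gamma_t|\Big).\]
\end{lemma}

\subsection{The Algorithm}
Algorithm \ref{alg:opt} works in stages. At the start of a stage $|K|\le Lk$, where the integer $L$ depends only on $\delta$ and the number of the stage. Let $\kappa=\delta/L$.

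\begin{algorithm}[h]
\caption{\textsc{BalancedAscent}$(f,k,\eps)$}\label{alg:opt}
\begin{algorithmic}[1]
\State preprocess, and set $K\gets K_0$
\For{$1/\delta$ stages}
\For{$m'\in\{0,\delta k,\dots,k\}$, with $m=k-m'+\delta k$}
\For{$t\gets1$ to $T$}
\State obtain $\theta_t\in P_{m'}$ from Lemma \ref{lem:erase}, and form its classes and shape
\State obtain $(y_t,Z_t)$ from Lemma \ref{lem:decoy}
\State round a sample of $\one_B+x(w)+(s+\sigma')y_t$ for each affordable $(w,s)\in\G$\label{line:round}
\State estimate $\gamma_t$ by Lemma \ref{lem:sample}, and give the estimate $\hat\gamma_t$ to the online rule
\EndFor
\EndFor
\State add all sets $Z_t$ of this stage to $K$; replace $K$ by the set $K'$ of Lemma \ref{lem:close}\label{line:close}
\EndFor
\State \textbf{return} the best rounded set
\end{algorithmic}
\end{algorithm}

\textbf{Classes and Shape.}
Let $q_i=i\kappa$ for $1\le i\le d=1/\kappa-1$. The class $i(e)$ of $e\in K$ is the least $i$ with $q_i>(1-2\kappa)\theta_{t,e}$. Let $c_i$ be the size of class $i$ divided by $k$, rounded up to a positive multiple of $\kappa^2$, and let $\bar m=m/k$. Then $\langle c,q\rangle+\bar m\le1+3\delta$. Apply Lemma \ref{lem:cmp} with $\Lambda=2/\kappa^2$ and $\Lambda'=2M/\kappa^2$, where $M=L+2\bar s+4$. Only finitely many shapes occur, so their grids and weights are constants of the algorithm.

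\textbf{Decoys and Direction.}
Let $\sigma,\sigma'$ be independent and uniform on $[\kappa,2\kappa]$, and let $x(w)_e=\sigma+(1-3\kappa)w_{i(e)}$ for $e\in K$. Lemma \ref{lem:decoy} is applied to the pair $(x(w),s+\sigma')$. Here $(w,s)\in\G$ is drawn in proportion to the weight of its gain test, or arbitrarily if these weights all vanish. Let $\lambda_i(w,s)$ be the weight of the $i$th balance test with sign $+$ minus its weight with sign $-$. Define
\[\gamma_{t,e}=(1-3\kappa)\sum_{(w,s)\in\G}\lambda_{i(e)}(w,s)\,\E_{\sigma,\sigma'}\,\partial_eF\big(x(w)+(s+\sigma')y_t\big).\]

\textbf{Constants.}
In each stage we choose $\xi$ small in terms of the parameters and weights of all its shapes. We then choose the sample size $N$ and $1/\zeta$ large. These choices determine the next value of $L$.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
By Theorem \ref{thm:stream} we may assume $\rho\le3$. There are $O_\delta(1)$ calls to subroutines, so the expected time is $O_\delta(n)$. Stopping at $1/\delta$ times this bound loses at most $\delta\,\opt$ in expectation. It remains to analyze the run that is not stopped.

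\emph{The model of a round.}
Fix a stage with initial set $K$, the least $m'\ge|O\cap K|$ that is tried, and a round $t$. Then $|O\setminus K|\le m$. Condition on everything before Line \ref{line:close} of this stage, and let $R$ be the random set that Lemma \ref{lem:close} provides there. For $e\in K$ define
\[o_e=\begin{cases}q_{i(e)}&\text{if $(t,e)$ is erased},\\q_{i(e)}+(1-2\kappa)(\one_O(e)-\theta_{t,e})&\text{otherwise}.\end{cases}\]
Then $o_e\in[0,1]$, and $|o_e-\one_O(e)|\le2\kappa$ unless $(t,e)$ is erased. Let $\hat x(z)_e=o_eu_{i(e)}+(1-o_e)v_{i(e)}$. For $s\le\bar s+1$ put
\[\hat g(z,s)=F(\hat x(z)+sy_t),\qquad\hat h(z,s)=\E_RF(\hat x(z)+sy_t+\one_R).\]
Let $g(z,s)$ and $D(z,s)$ be the averages over $\sigma,\sigma'$ of $\hat g$ and of $\hat h-\hat g$ at the point $(\sigma\one+(1-3\kappa)z,\,s+\sigma')$.

We check that $(g,D)$ is a model. The functions $\hat g,\hat h$ are DR with values in $[0,M]$, and $\hat h-\hat g$ is nonincreasing. This gives (M1). By submodularity, Lemma \ref{lem:close} and \eqref{eq:bounds}, we have $-2\xi\le\hat h-\hat g\le1$. By Lemma \ref{lem:facts}(b), $\partial_s\hat g\ge-2\xi M$. This gives (M2).

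For the other two conditions, take any nonincreasing function whose values lie in an interval of length $b$. Averaging over $\sigma$ bounds its $z$-derivatives by $b/\kappa$ in absolute value, because they have one sign and their sum is the derivative in $\sigma$. Averaging over $\sigma'$ turns its $s$-derivative into a difference quotient with step $\kappa$. Applied to $\hat h-\hat g$, this gives (M3). By concavity in each coordinate, the first derivatives of $\hat g$ and $\hat h$ lie in $[-M/\kappa,M/\kappa]$ at the points used. They are nonincreasing, so the same observation gives (M4).

\emph{The tests.}
By the chain rule, the weighted balance tests sum to
\[\sum_{e\in K}\gamma_{t,e}(o_e-q_{i(e)})=(1-2\kappa)\sum_{e:\,(t,e)\text{ not erased}}\gamma_{t,e}(\one_O(e)-\theta_{t,e}).\]
Replacing $\gamma_t$ by $\hat\gamma_t$ costs at most $|\gamma_t-\hat\gamma_t|$. By Lemmas \ref{lem:sample} and \ref{lem:erase}, the expected average of these sums over $t$ is at most $\delta$. The weighted gain tests sum to their total weight times $\E_RD_R(y_t)-\langle\nabla\Phi(y_t),y_t\rangle$. The weight is fixed before $y_t$ is computed, so by Lemma \ref{lem:decoy} this has expectation at most $\delta$.

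\emph{The candidates.}
The vectors on Line \ref{line:round} have mass at most $(1+10\delta)k$. By Lemma \ref{lem:facts}(c), the set rounded for $(w,s)$ has expected value at least $g(\Delta w,s)/(1+10\delta)$, given $\theta_t$ and $y_t$. Note that $g(\Delta w,s)$ does not depend on $o$.

\emph{The optimum.}
Choose the stage and the round uniformly at random. Then $\E(g+D)(z^*,0)$ is the expected value, under the original objective, of
\[X^*=B\cup R\cup\Rs\big(\sigma\one_K+(1-3\kappa)o+\sigma'y_t\big).\]
Fix an element. It lies in $B$ with probability at most $\delta$. It enters $K$ during the chosen stage with probability at most $\delta$, because it enters at most once. It is erased with probability at most $\zeta$. If it is in $O$, it misses $K'\cup R$ with probability at most $\delta$. Outside these events, $X^*$ disagrees with the optimal solution on it with probability $O(\kappa)$. So Lemma \ref{lem:facts}(a) gives $\E(g+D)(z^*,0)\ge(1-O(\delta))\opt$.

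Taking expectations in Lemma \ref{lem:cmp}, the output has expected value at least $\opt/\rho-O(\delta)$. Since $\opt\ge1/24$, the theorem follows.
\end{proof}

\section{Conclusion and Future Work}
Up to $\eps$, linear time costs nothing in ratio for single-pass algorithms or for randomized offline algorithms. The statement that would complete the picture is ratio $\rho^*+\eps$ in \emph{deterministic} linear time, and we have not proved it. Algorithm \ref{alg:opt} samples the multilinear extension, and the deterministic substitute in \cite{CGLSZ} uses a sample space of polynomial size. The best deterministic linear-time ratio thus lies between $\rho^*>2.125$ and $2.25$. It is also open whether our ratios can be reached in $n\cdot\mathrm{poly}(1/\eps)$ time.

\begin{thebibliography}{99}\small
\bibitem{AD} Aggarwal and Du. Preprint, 2026. Corollary 6.4, as reported in \cite{CGLSZ}.
\bibitem{AL} V. Aggarwal and Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.
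\bibitem{AEFNS} N. Alaluf, A. Ene, M. Feldman, H. Nguyen, and A. Suh. Optimal streaming algorithms for submodular maximization with cardinality constraints. ICALP, 2020.
\bibitem{BMKK} A. Badanidiyuru, B. Mirzasoleiman, A. Karbasi, and A. Krause. Streaming submodular maximization: massive data summarization on the fly. KDD, 2014.
\bibitem{BDKP} E. Balkanski, S. DiSilvio, A. Kuhnle, and C. Peng. Submodular maximization in exactly $n$ queries. arXiv:2406.00148, 2024.
\bibitem{BRS} E. Balkanski, A. Rubinstein, and Y. Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. STOC, 2019.
\bibitem{Br} P. Brucker. An $O(n)$ algorithm for quadratic knapsack problems. Oper. Res. Lett., 1984.
\bibitem{BF} N. Buchbinder and M. Feldman. Deterministic algorithms for submodular maximization problems. ACM Trans. Algorithms, 2018.
\bibitem{BFNS} N. Buchbinder, M. Feldman, J. Naor, and R. Schwartz. A tight linear time $(1/2)$-approximation for unconstrained submodular maximization. SIAM J. Comput., 2015.
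\bibitem{BFS} N. Buchbinder, M. Feldman, and R. Schwartz. Comparing apples and oranges: query tradeoff in submodular maximization. SODA, 2015.
\bibitem{CCPV} G. C\u{a}linescu, C. Chekuri, M. P\'al, and J. Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. SIAM J. Comput., 2011.
\bibitem{CGLSZ} S. Chen, Y. Gao, K. Lin, X. Sun, and J. Zhang. The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints. arXiv:2612.50790.
\bibitem{CK} Y. Chen and A. Kuhnle. Approximation algorithms for size-constrained non-monotone submodular maximization in deterministic linear time. arXiv:2104.06873, 2021.
\bibitem{CNPK} Y. Chen, A. Nath, C. Peng, and A. Kuhnle. Discretely beyond $1/e$: guided combinatorial algorithms for submodular maximization. NeurIPS, 2024.
\bibitem{DHS} J. Duchi, E. Hazan, and Y. Singer. Adaptive subgradient methods for online learning and stochastic optimization. JMLR, 2011.
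\bibitem{FW} Y. Filmus and J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. SIAM J. Comput., 2014.
\bibitem{HMM} M. Hajiaghayi, D. Mittal, and M. Monemizadeh. Optimal streaming submodular maximization over matroids and knapsacks. arXiv:2612.11684 (the version with this title), 2026.
\bibitem{HK} E. Hazan and S. Kale. Online submodular minimization. JMLR, 2012.
\bibitem{Qi} B. Qi. On maximizing sums of non-monotone submodular and linear functions. ISAAC, 2022.
\bibitem{TMF} M. Tukan, L. Mualem, and M. Feldman. Practical $0.385$-approximation for submodular maximization subject to a cardinality constraint. NeurIPS, 2024.
\bibitem{V} J. Vondr\'ak. Symmetry and approximability of submodular maximization problems. SIAM J. Comput., 2013.
\end{thebibliography}

\appendix
\section{Proofs for Section \ref{sec:pre}}
\begin{proof}[Proof of Lemma \ref{lem:facts}]
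(a) The expectation is at least the Lov\'asz extension $\int_0^1f(\{e:\Pr[e\in X]>t\})\,dt$. For $p'\le t<1-p$ the integrand is $f(O)$.

(b) Adding to $X$ all elements with negative marginal value leaves a nonnegative value, so $\sum_{e\notin X}f(e\mid X)^-\le f(X)$. Likewise $\sum_{e\in X}f(e\mid X-e)^+\le f(X)$. Take expectations, using that $Y_e$ is independent of the event $e\in\Rs(x)$.

(c) Suppose $|X|>k$. Compute the marginal values along any ordering of $X$, and keep the $k$ largest. By submodularity their set has value at least $f(\emptyset)+\frac k{|X|}(f(X)-f(\emptyset))$. For a vector, divide by $\max\{1,|x|/k\}$, use concavity along $x$, and apply randomized pipage rounding \cite{CCPV}. Each step moves mass between two fractional coordinates until one is integral, and takes constant time. A last fractional coordinate is rounded on its own.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
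Scan $W$. Let $\mu_e=\max_i\phi(e\mid B_i)^+$ for the current sets, and add $e$ to a maximizing set if $\mu_e>0$. Then $|\mu|=\sum_i(\phi(B_i)-\phi(\emptyset))\le\ell M$, and marginal values only fall afterwards. This proves (a). For (b), apply (a) to $X\mapsto\phi(W\setminus X)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ogd}]
The update is a separable continuous quadratic knapsack problem, which is solvable in linear time \cite{Br}. Let $\|a\|_t^2=\sum_e\sigma_{t,e}a_e^2$. The optimality condition gives
\[2\langle\gamma_t,o-\theta_{t+1}\rangle\le\|o-\theta_t\|_t^2-\|o-\theta_{t+1}\|_t^2-\|\theta_{t+1}-\theta_t\|_t^2.\]
Add $2\langle\gamma_t,\theta_{t+1}-\theta_t\rangle\le\|\theta_{t+1}-\theta_t\|_t^2+\sum_e\gamma_{t,e}^2/\sigma_{t,e}$ and sum over $t$. The norms contribute at most $|\sigma_T|$, since $\sigma_t$ is nondecreasing and $|o_e-\theta_{t,e}|\le1$.
\end{proof}

\section{Proofs for Section \ref{sec:stream}}
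\begin{proof}[Proof of Lemma \ref{lem:est}]
Start with $\Gamma=f(\emptyset)$ and $X=Y=\emptyset$. Add each element to whichever of $X,Y$ gives it the larger marginal value, provided that value is at least $2\Gamma/k$. If now $\Gamma'=\max\{f(X),f(Y)\}\ge2\Gamma$, end the \emph{epoch}: set $\Gamma\gets\Gamma'$ and empty both sets. Neither set exceeds $k$ elements, so $\Gamma$ is the value of a feasible set.

Let $Q$ be the part of an optimal solution that arrives in one epoch. At the end of that epoch, $f(Q\mid X)\le f(Y)+2\Gamma$ and $f(Q\mid Y)\le f(X)+2\Gamma$. Since $X$ and $Y$ are disjoint, $f(Q)\le f(Q\cup X)+f(Q\cup Y)\le4\Gamma'+4\Gamma$. This is at most $6\Gamma'$ for a finished epoch, and at most $12\Gamma$ for the current one. The values $\Gamma'$ of the finished epochs sum to at most twice the current $\Gamma$. Subadditivity completes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:opt}}
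\subsection{Proof of Lemma \ref{lem:cmp}}
Let $\G$ be a product grid that contains $0$ and has mesh at most $\xi_0$.

\begin{claim}\label{clm}
One can choose $\bar s$, and then for every $\Lambda'$ a number $\xi_0$, so that every model whose tests on $\G$ are all at most $\xi_0$ satisfies $(g+D)(z^*,0)/\rho\le g(\Delta w,s)+\delta$ for some affordable $(w,s)\in\G$.
\end{claim}

The lemma follows by separation. For each affordable $(w,s)\in\G$, and each $\mathcal T$ that is a test or zero, consider the affine functional
\[g(\Delta w,s)+\delta+(2\Lambda'/\xi_0)\mathcal T(g,D)-(g+D)(z^*,0)/\rho.\]
On every model one of these finitely many functionals is nonnegative. This holds by (M4) if some test exceeds $\xi_0$, and by the claim otherwise. The models form a convex set, so their image under the functionals is convex and misses the open negative orthant. Hence one convex combination of the functionals is nonnegative on all models. This gives the required inequality.

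\begin{proof}[Proof of Claim \ref{clm}]
We turn the model into a hard instance. For $z=(u,v)$ let $w_i=q_iu_i+(1-q_i)v_i$, $\Pi z=\Delta w$, and $r=\|z-\Pi z\|_2$.

\emph{Choice of $\bar s$.}
Let $H(z)=\Lambda+\Lambda\sum_i(1-w_i)/\min\{q_i,1-q_i\}$. Then $H\ge\Lambda$ and $\partial_{z_j}H\le-\Lambda$. Let $a(s)$ be smooth, concave and nondecreasing, with $a(0)=0$, $a'\le4/\bar s$, and $a=1$ on $[\bar s/2,\infty)$. Let $0<\eps_0\le\delta/16$, and let $\mathcal N$ be a finite $(\eps_0/\Lambda)$-net of $[0,1]^{2d}$ in the $\ell_1$ norm. Define $\Psi$ on $[0,\bar s]$ by $\Psi(0)=0$ and
\[\Psi'(s)=\frac8{\bar s}\Big(\eps_0(\bar s-s)+\sum_{z'\in\mathcal N}\big(D(z',s)-D(z',\bar s)\big)\Big).\]
Since $D$ is nonincreasing, (M3) gives $0\le\Psi'\le8\eps_0+16\Lambda|\mathcal N|/\bar s$ and $\Psi''\le-2a'|\partial_sD(z,s)|$ for all $z$. Affordable values of $s$ are bounded in terms of the shape. So we can choose $\eps_0$, and then $\bar s$, such that $s\le\bar s/2$ and $aH+\Psi\le\delta/4$ at all affordable points.

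Now fix $\Lambda'$. Below, $o(1)$ refers to $\xi_0\to0$ and is uniform over the models. By (M4), the tests are at most $O(\xi_0)$ at every $(w,s)$, on or off the grid.

\emph{Step 1: symmetry near the diagonal.}
Let $E(z,s)=g(z,s)-g(\Pi z,s)$. Where $r=0$, both $E$ and $\partial_sE$ vanish, and the $z$-derivatives of $E$ are the balance tests. So $|\nabla E|=O(\xi_0+r)$ and $|E|=O((\xi_0+r)r)$. Let $\varphi(r)\in[0,1]$ be a fixed smooth function of $\ln r/\ln\xi_0$ that equals $0$ for $r\le\xi_0$ and $1$ for $r\ge\sqrt{\xi_0}$. Then $r\varphi'$ and $r^2\varphi''$ are $o(1)$. Put
\[g_1=\varphi\,g(z,s)+(1-\varphi)\,g(\Pi z,s),\qquad D_1=g+D-g_1.\]
The Hessian of $g_1$ is within $o(1)$ of a convex combination of the Hessians of two DR functions. The functions $g_1,D_1$ and their first derivatives are within $o(1)$ of those of $g,D$. Hence $g_1+tD_1=(1-t)g_1+t(g+D)$ is nonnegative, and its second derivatives are at most $o(1)$.

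\emph{Step 2: large sets.}
Let $G_1=g_1+t(1-a)D_1+aH+\Psi\ge0$. The derivatives of $a$ and $\Psi$ add the following terms to the second derivatives in $(s,t)$, $(s,z_j)$ and $(s,s)$:
\[-a'D_1,\qquad a'(\partial_{z_j}H-t\partial_{z_j}D_1),\qquad a''(H-tD_1)-2ta'\partial_sD_1+\Psi''.\]
Each is at most $o(1)$, by (M2), (M3) and the choice of $H$ and $\Psi$.

Let $\omega:[0,\infty)\to[0,\bar s]$ be smooth, concave and nondecreasing, equal to the identity on $[0,\bar s/2]$ and constant on $[\bar s,\infty)$. Write $G_2(z,s,t)=G_1(z,\omega(s),t)=g_2+tD_2$. For $s\ge\bar s/2$ we have $D_2=0$ and, by (M2), $\partial_sG_1\ge-o(1)$. So the second derivatives of $G_2$ are also at most $o(1)$. For $s\ge\bar s$, $G_2$ depends only on $z$. The gain tests and (M2) give a positive $\nu=o(1)$ such that
\begin{equation}\label{eq:hide}
D_2-\partial_sg_2\le\nu\qquad\text{whenever }r\le\xi_0.
\end{equation}

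\emph{Step 3: hiding $t$.}
Let $\pi$ be smooth, with $0\le\pi'\le1$, $\pi(x)=0$ for $x\le\nu$, and $\pi(x)\ge x-2\nu$. Let $\vartheta(s)\in[0,1]$ be smooth, equal to $1$ for $s\le\bar s$ and to $0$ for $s\ge\bar s+1$. Let $\eta>0$ be small; it is chosen last, and it and the constants in $O(\eta)$ may depend on the model. With $t_0=\min\{t,\eta\}$, put
\[G_3=G_2(z,s+t_0,t-t_0)+t_0\,\pi\big((D_2-\partial_sg_2)(z,s+\eta)\big)-2\nu(t-t_0)\vartheta(s).\]
For $t<\eta$ and any coordinate $x$ of $(z,s)$,
\[\partial_x\partial_tG_3=(1-\pi')\,\partial_x\partial_sg_2+\pi'\,\partial_xD_2+O(\eta)\le o(1)+O(\eta).\]
Every other second derivative at $t\ne\eta$ is within $O(\eta)+O(\nu)$ of a second derivative of $G_2$. Across $t=\eta$, only $\partial_tG_3$ jumps. It goes from $\partial_sg_2+\pi(D_2-\partial_sg_2)$ to $D_2-2\nu\vartheta$. This is not an increase: for $s\le\bar s$ by the choice of $\pi$, and for $s>\bar s$ because $D_2=\partial_sg_2=0$. For $s\ge\bar s+1$, $G_3$ depends only on $z$.

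Let $Q(x)=\eps_0(2-\exp(-x))$ and $G=G_3+Q(|w|)+Q(|w|+s+t)$. The added terms sum to a value in $[2\eps_0,\delta/4]$. They lower every second derivative by a fixed positive amount where $s\le\bar s+1$, and every second derivative in $z$ everywhere. Hence, for small $\xi_0$ and $\eta$, the function $G$ is nonnegative and has a nonincreasing gradient. Moreover:
\begin{enumerate}
\item[(i)] $G(z^*,0,1)\ge(g+D)(z^*,0)$;
\item[(ii)] $G(\Delta w,s,0)\le g(\Delta w,s)+\delta/2$ at affordable points;
\item[(iii)] $G(z,s,t)=G(\Pi z,s+t,0)$ if $r\le\xi_0$ and either $t\le\eta$ or $s\ge\bar s+1$, by \eqref{eq:hide}.
\end{enumerate}

\emph{Step 4: the instance.}
Choose a rational $q_0>0$ with $q_0(\bar s+2)\le\eta/2$, and a large $N$ that makes the following sizes integers. Class $i$ has $c_iN$ elements, of which $q_ic_iN$ are marked at random. One more class has $\bar mN/q_0$ elements, of which $\bar mN$ are marked at random. The budget is the number of marked elements.

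For a set $X$, let $u_i$ and $v_i$ be the fractions of the marked and the unmarked elements of class $i$ that it contains. Let $t\bar mN$ and $s\bar mN$ count its marked and unmarked elements in the last class. The set functions $f_1(X)=G(z,s,t)$ and $f_0(X)=G(\Pi z,s+t,0)$ are nonnegative and submodular, and $f_0$ does not depend on the marks.

Fix $X$. If $s+t>\bar s+2$ then $s\ge\bar s+1$; otherwise $\E t\le\eta/2$. By (iii) and Hoeffding's inequality for sampling without replacement, $f_1(X)=f_0(X)$ except with probability $\exp(-\Omega(N))$. The ground set has size $\Theta(N)$. Run the assumed algorithm on $f_0$, and take a union bound over its $2^{o(N)}$ queries and its output. With probability tending to one, it behaves identically on $f_1$ and obtains the same value. Feasible values are bounded independently of $N$, and feasible sets give affordable points $(w,s+t)$. So (i) and (ii) yield
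\[(g+D)(z^*,0)/\rho\le\max_{\text{affordable }(w,s)}g(\Delta w,s)+\delta/2.\]
Rounding the maximizer down to $\G$ keeps it affordable and loses $O(\xi_0)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:decoy}}
Let $\eta=\xi^5$ and $N=\lfloor m/\xi^4\rfloor$, so $\xi m-\eta<\eta N\le\xi m$. Let $p_e(y)=\E f(e\mid\Rs(x+sy))^+$. For $e\notin K$, this lies in $[0,1/(\delta k)]$ and is nonincreasing in $y$. The set $Z$ starts empty.

\emph{A run with threshold $\tau=O(1/k)$.}
A run starts from a vector $y^-\in[0,\eta]^Z$ with $|y^-|\le(1-\xi)m$, and with $W=\emptyset$ and $A=\U\setminus(K\cup Z)$. Its current vector is $y'=y^-+\eta\one_W$. While $|A|>N/\xi^2$, it performs phases $j=1,2,\dots$ as follows.
\begin{enumerate}
\item Draw $O_\xi(j^2)$ independent \emph{probes}. A probe consists of a uniform $e\in A$, a pair $(x,s)$, and a set $X=\Rs(x+sy')$. While the mean of $f(e\mid X)^+$ over the probes is at least $\tau$, draw a uniform element of $A$. If it is not in $W$, add it to $W$, and add it to the set of each probe independently with probability $s\eta$. After its $N$th draw in total, the run stops and is called \emph{full}.
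\item Estimate $p_e(y')$ for all $e\in A$ from $O_\xi(j^2)$ fresh random sets. Remove from $A$ the elements whose estimate is below $\tau+3\xi/k$.
\end{enumerate}
At the end, add $W$ to $Z$. If the run is not full, add $A$ to $Z$ as well.

Given the sequence of elements to be drawn in a phase, the probes are independent. Their mean is nonincreasing along the sequence, and so is its expectation, the average of $p_e$ over $A$. Split the sequence into $O(1/\xi)$ intervals on which the expectation varies by at most $\xi/(2k)$, and apply Chebyshev's inequality at their endpoints. With probability at least $1-\xi^2/j^2$, the mean then stays within $\xi/k$ of its expectation throughout the phase. Each estimate in Step 2 has the same accuracy with the same probability.

If the probes are accurate, Step 2 starts with the average of $p_e$ below $\tau+\xi/k$. By Markov's inequality, at most a $1-\Omega(\xi)$ fraction of $A$ has $p_e\ge\tau+2\xi/k$. So each phase shrinks $\E|A|$ by a factor $1-\Omega(\xi)$. Phase $j$ takes $O_\xi(j^2|A|)$ time, so a run takes expected time $O_\xi(n)$.

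We claim that there is a random variable $\mathcal E\ge0$ with $\E\mathcal E=O(\xi^2)$ such that
\begin{align}
\Phi(y')-\Phi(y^-)&\ge\xi\big(\tau m-O(\xi)-\mathcal E\big)&&\text{if the run is full},\label{eq:full}\\
D_R(y^-)&\le\tau m+O(\xi)+\mathcal E&&\text{for all $R\subseteq O\setminus(K\cup Z)$ otherwise}.\label{eq:notfull}
\end{align}
For \eqref{eq:full}, adding $e$ to $W$ raises $\Phi$ by $\eta\,\E f(e\mid\Rs(x+sy'))$. By submodularity and Lemma \ref{lem:facts}(b) at the final vector, the negative parts contribute $O(\eta)$ in total. Credit each draw with $p_e(y')$ if it is new, and with $0$ otherwise. A draw is a repeat with probability at most $\xi^2$. So while the probes are accurate, each credit has conditional mean at least $\tau-O(\xi/k)$. The deviations from these means form a martingale. After multiplication by $\eta$, its expected absolute value is $O(\eta\sqrt N/k)=O(\xi^3)$. Inaccurate probes have probability $O(\xi^2)$ and cost at most $\eta N\tau=O(\xi)$. This proves \eqref{eq:full}.

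For \eqref{eq:notfull}, every $e\in R$ was removed in Step 2. So $p_e(y')\le\tau+4\xi/k$, unless an estimate for $e$ was inaccurate. The expected number of such elements in $O$ is $O(\xi^2k)$. Since $D_R(y')\le\sum_{e\in R}p_e(y')$, the bound holds at $y'$. Passing from $y^-$ to $y'$ raises $F(x+sy)$ by at most $O(\xi)$, by \eqref{eq:bounds}. It lowers $F(x+sy+\one_R)$ by at most $O(\eta)$, by Lemma \ref{lem:facts}(a). So $D_R(y^-)\le D_R(y')+O(\xi)$.

\emph{The ascent.}
Start from $y=0$ and repeat the following $\lceil\xi^{-2}\rceil$ times. Let $y^-=(1-\xi)y$. Make a run for each $\tau=\xi/k,2\xi/k,\dots$, up to the first value above $1/(\delta k)$. The last run cannot be full. Let $y'$ come from the full run with the largest threshold. If there is none, let $y'=y^-$, which satisfies \eqref{eq:full} with $\tau=0$. Replace $y$ by $y'$. This preserves $|y|\le m$ and $y\le\eta$.

By concavity and \eqref{eq:bounds},
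\[\Phi(y)-\Phi(y^-)\le\frac\xi{1-\xi}\langle\nabla\Phi(y^-),y^-\rangle\le\xi\langle\nabla\Phi(y^-),y^-\rangle+O(\xi^2).\]
Combine this with \eqref{eq:full} for the chosen threshold and \eqref{eq:notfull} for the next one. For all $R\subseteq O\setminus(K\cup Z)$,
\[D_R(y^-)-\langle\nabla\Phi(y^-),y^-\rangle\le\frac{\Phi(y')-\Phi(y)}\xi+O(\xi)+\sum_{\text{runs}}\mathcal E.\]
There are $O(1/\xi)$ runs per repetition, and $0\le\Phi\le O(1)$. So the right side has expected average $O(\xi)$ over the repetitions. Return the final $Z$ and the vector $y^-$ of a uniformly random repetition. \qed

\subsection{Proof of Lemma \ref{lem:close}}
Let $\psi(X)=f(X\mid K)+\xi|X|/k$ for $X\subseteq\U\setminus K$. Its marginal values are at most $2/(\delta k)$. Start with $A=\U\setminus K$. While $|A|>4(|K|+k)/\xi$, perform phases $j=1,2,\dots$ with $\ell=2j^2/\delta$, $b=32\ell/(\delta\xi)$ and $h=\lceil16bj^2/\xi\rceil$.
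\begin{enumerate}
\item Apply Lemma \ref{lem:dom}(b) to $f(K\cup\cdot)$ on $A$, where it is at most $2|A|/k$. Delete a uniformly random $C_i$. Let $H$ consist of the remaining elements with $\mu'_e>b/k$, and call the other remaining elements \emph{light}. Then $|H|\le2\ell|A|/b$, so $\psi(H)\le\xi|A|/(8k)$.
\item Start with $x_1=0$ on the light elements, and repeat for $t=1,\dots,h^2$. Round $x_t$ down to multiples of $1/h$, giving $\hat x_t$. List $H$ first, and then the light elements by nonincreasing $\hat x_t$. Let $\omega_{t,e}\in[-b,b]$ be $k$ times the marginal value in $\psi$ of the light element $e$ on its predecessors. Let $x_{t+1}$ be $x_t-\omega_t/(bh)$, clipped to $[0,1]$.
\item Choose $t$ and $\sigma\in[0,1)$ uniformly. Replace $A$ by the prefix $A'=H\cup\{e:\hat x_{t,e}>\sigma\}$.
\end{enumerate}
Return $K'=K\cup A$. Apply Lemma \ref{lem:ogd} to each coordinate separately, with weight $bh$. For each light $e$ and each $c\in\{0,1\}$, it gives
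\begin{equation}\label{eq:reg}
\E_t\,\omega_{t,e}(\hat x_{t,e}-c)\le2b/h\le\xi/(8j^2).
\end{equation}
With $c=0$ we obtain
\[\frac{\xi\,\E|A'|}k-f(K)\le\E\psi(A')=\psi(H)+\frac1k\sum_e\E_t\,\omega_{t,e}\hat x_{t,e}\le\frac{\xi|A|}{4k}.\]
Since $f(K)\le\xi|A|/(4k)$, it follows that $\E|A'|\le|A|/2$. Phase $j$ takes $O_{\delta,\xi}(j^{8}|A|)$ time, so the expected total is linear.

Let $R_j$ consist of the light elements of $O$ that are left out of $A'$ in phase $j$, and let $R=\bigcup_jR_j$. An element of $O$ misses $K'\cup R$ only if it is deleted in Step 1. This has probability at most $\sum_j\delta/(2j^2)\le\delta$. All later sets $R_i$ lie in the prefix $A'$, so submodularity gives
\[\psi\Big(R_j\,\Big|\bigcup_{i>j}R_i\Big)\ge\frac1k\sum_{e\in R_j}\omega_{t,e}.\]
By \eqref{eq:reg} with $c=1$, the right side has conditional expectation at least $-\xi/(8j^2)$. We may sum these expectations, because the right side is $O_{\delta,\xi}(j^2)$ in absolute value and the number of phases has a geometric tail. Hence $\E\psi(R)\ge-\xi$, and $\E f(R\mid K)\ge-2\xi$. \qed

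\subsection{Proofs of Lemmas \ref{lem:sample} and \ref{lem:erase}}
\begin{proof}[Proof of Lemma \ref{lem:sample}]
The bound on $\E|Y|$ follows from Lemma \ref{lem:facts}(b). Let $p=\sqrt{1-\kappa}\le1-\kappa/2$, and let $Y'_e=f(e\mid\Rs(p\one_W)-e)$. The set $\Rs(x)$ can be coupled to lie inside two independent copies of $\Rs(p\one_W)$. By submodularity, $\Pr[Y_e^->a]\le\Pr[(Y_e')^->a]^2$ for every $a\ge0$. So the sample mean of $Y_e^-$ has expected error at most
\[\int_0^\infty\sqrt{\Pr[Y_e^->a]/N}\,da\le\E(Y'_e)^-/\sqrt N.\]
By Lemma \ref{lem:facts}(b), these errors sum to at most $2M/(\kappa\sqrt N)$. The positive parts are handled in the same way, since $\Rs(x)$ can be coupled to contain two independent copies of $\Rs((1-p)\one_K)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:erase}]
Let $a_{t,e}=1/k+\sum_{t'\le t}|\gamma_{t',e}|$. Call $(t,e)$ \emph{large} if $|\gamma_{t,e}|>\zeta^2a_{t,e}$. Use Lemma \ref{lem:ogd} with $\sigma_t=\zeta a_t$, after replacing the large entries by zero. The pairs that are not large then contribute at most $\zeta|a_T|$.

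Erase the large pairs with $a_{t,e}\ge\zeta a_{T,e}$. The other large pairs contribute at most $\zeta|a_T|$. At a large pair $a_{t-1,e}<(1-\zeta^2)a_{t,e}$, so each element is erased at most $1+\zeta^{-2}\ln(1/\zeta)\le\zeta T$ times.
\end{proof}

\end{document}
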